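\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\id}{{\rm id}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\PP}{{\mathcal P}_H}
\newcommand{\diff}{{{\rm Diff}\, ({\mathbb C}, 0)}}
\newcommand{\diffalpha}{{{\rm Diff}_{\alpha} ({\mathbb C}, 0)}}

\begin{document}

\title[A closing lemma for pseudogroups on $(\C,0)$]{A closing lemma and leaves of infinite genus for pseudogroups on $(\C ,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider three local diffeomorphisms of $(\C,0)$, one of them hyperbolic. We show that an arbitrarily small convergent perturbation, preserving any prescribed finite jet, makes them satisfy a non-trivial relation. Thus freeness, although generic, is neither stable nor determined by a finite jet. It follows that a germ of vector field on $(\C^2,0)$ with generic leading term of degree at least three can be modified beyond any given order so that all leaves near the origin, other than the separatrices, have infinite genus.
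\end{abstract}

\maketitle

\noindent \hspace{0.9cm} {\small Key-words: closing lemma - identical cycles - topology of leaves}

\bigskip

\noindent \hspace{0.9cm} {\small AMS-Classification: 37F75 - 37C85 - 32S65}

\section{Introduction}

Two related questions about local diffeomorphisms fixing $0\in\C$ are the subject of this paper, and we start by describing them. The first one concerns the stability of freeness. Il'yashenko and Pyartli \cite{IP} proved that the holonomy group at infinity of a generic polynomial vector field is free. Mattei, Rebelo and Reis \cite{MRR} showed that generic germs in prescribed conjugacy classes generate a free product, and Rebelo and Reis \cite{RR} added that points other than the origin then have cyclic stabilizers. These theorems discard countably many exceptional sets and do not tell whether what remains has interior points. To approach questions of this kind, the authors of \cite{RR} propose looking for closing lemmas. Glutsyuk \cite{Gl}, after proving that non-discrete free subgroups of Lie groups are unstable, asked whether the same holds for conformal germs (Question~2 in \cite{Gl}). By contrast, non-solvability is stable, since it can be read on a finite jet.

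The second question concerns leaves of foliations. Anosov's conjecture predicts that the leaves of a generic polynomial foliation are discs, apart from countably many cylinders. It is known to hold near the Jouanolou foliations \cite{AD}, \cite{Ge}, and its analogues hold for generic entire vector fields \cite{Fi} and for generic cusp singularities \cite{MRR}, \cite{RR}. The most drastic way for this picture to fail is through an {\it identical cycle}, that is, a non-contractible loop in a leaf whose holonomy is trivial. Such a loop is reproduced in all nearby leaves. Its existence is a condition of infinite codimension, and the familiar examples come from integrability or symmetry. For instance, Goncharuk and Kudryashov \cite{GK} obtain a dense set of polynomial foliations with one leaf carrying many handles, but they use a symmetry to make all non-algebraic leaves have infinite genus. One may then ask whether a sufficiently general finite jet rules out identical cycles near a singular point.

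We shall see that, from three generators on, both questions have a negative answer. A germ $f\in\diff$ is called {\it hyperbolic}\, if $|f'(0)|\neq 1$. For $\alpha\geq1$, let $\diffalpha$ be the group of germs of the form $z+O(z^{\alpha+1})$.

\vspace{0.1cm}

\noindent {\bf Theorem A (Closing lemma)}. {\sl Let $f,g_1,g_2\in\diff$, with $f$ hyperbolic. There is a disc $D$ about $0\in\C$ such that, for every $\alpha\geq 1$ and every $\varepsilon>0$, there are $\tilde g_1,\tilde g_2\in\diff$, holomorphic on $D$, with the following properties:
\begin{enumerate}
\item $\tilde g_i-g_i=O(z^{\alpha+1})$ and $\sup_D|\tilde g_i-g_i|<\varepsilon$. In particular, if $g_i$ is hyperbolic, then $\tilde g_i=h_i^{-1}\circ g_i\circ h_i$ for some $h_i\in\diffalpha$.
\item The group generated by $f,\tilde g_1,\tilde g_2$ is not solvable.
\item $W(f,\tilde g_1,\tilde g_2)=\id$ for some non-empty reduced word $W$ in three letters.
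\end{enumerate}}

\vspace{0.1cm}

Further generators can simply be left untouched. Hence Theorem~A answers Glutsyuk's question for free groups of rank at least three containing a hyperbolic germ, and it does so with jets and hyperbolic conjugacy classes fixed.

Keeping the jets fixed is the main difficulty. If the prescribed Taylor coefficients are algebraically independent, then $W$ must be a law of the group of $\alpha$-jets. One can therefore neither create torsion nor express one generator in terms of the others. A second difficulty is convergence. Relations between formal diffeomorphisms were studied by \'Ecalle and Vallet \cite{EV} and by Nakai and Yanai \cite{NY}. The paper \cite{EV} contains convergent examples, but it finds generic divergence for pairs tangent to the identity. Surface groups of convergent germs are constructed in \cite{CCGS}. As far as we know, none of these constructions allows the jets to be prescribed.

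Let us turn to foliations. Consider a germ of holomorphic vector field $X=X_\nu+\cdots$ on $(\C^2,0)$, where $X_\nu$ is homogeneous of degree $\nu$. We call $X_\nu$ {\it generic}\, if, after one blow-up, the exceptional divisor is invariant and carries $\nu+1$ distinct singular points, and if no non-empty proper subfamily of their Camacho-Sad indices has real sum. This is an open and dense condition on $X_\nu$. It implies that $X$ has an isolated singularity and $\nu+1$ separatrices.

\vspace{0.1cm}

\noindent {\bf Corollary B}. {\sl Suppose that $\nu\geq3$ and that $X_\nu$ is generic. For every $N\in\N$ there is a germ of holomorphic vector field $X'$ such that:
\begin{enumerate}
\item $X$ and $X'$ have the same $N$-jet at the origin.
\item Every small neighborhood $\mathcal U$ of the origin contains a neighborhood $\mathcal V$ such that each leaf of $X'|_{\mathcal U}$ meeting $\mathcal V$ away from the local separatrices has infinite genus.
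\end{enumerate}}

\vspace{0.1cm}

In this class of singularities, then, the germs whose leaves have infinite genus are dense for the Krull topology. This is the same sense in which discs and cylinders are obtained for cusps in \cite{MRR}, \cite{RR}.

The limits of these results should be stated. They do not decide Anosov's conjecture, since $X'$ is not a polynomial vector field of prescribed degree. They do not cover groups with two generators, and so they do not cover cusps. Finally, the perturbations are small on a fixed disc, but we do not claim that they are small for the finer analytic topology used in \cite{MRR}, \cite{RR}.

Here is an outline of the proof. The relation will say that one generator conjugates two given words, both tangent to the identity. In Section~2 we construct a law which makes this compatible with the prescribed jets, and we show that high order maps can be approximated by words. Section~3 deduces Theorem~A and Corollary~B from an existence statement, Proposition~\ref{main}. The obstruction to the conjugacy lies in the \'Ecalle-Voronin invariants of the two words \cite{Vo}, \cite{Ma}, and it is removed by a quasiconformal modification of another generator. The use of the Beltrami equation to realize these invariants goes back to \cite{Vo}, \cite{Ma}. Here the invariants to be realized depend on the unknown germs, which leads to the fixed point argument of Sections~4 and~5.

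\section{General set up}

We write $D_r=\{|z|<r\}$ and $\|g\|_r=\sup_{D_r}|g|$, and composition is denoted by juxtaposition. Put $G_n={\rm Diff}_n(\C,0)$, which is a normal subgroup of $\diff$. Let $[g]_n$ be the coefficient of $z^{n+1}$ in $g$. It is additive on $G_n$. A germ $g\in G_n\setminus G_{n+1}$ has {\it order}\, $n$ and {\it leading coefficient}\, $[g]_n$. Set
$$
K(a,u)=a^{-1}u\,a\,u^{-1}.
$$
It is classical that, for $a\in G_n$ and $u\in G_m$,
\begin{equation}\label{bracket}
K(a,u)\in G_{n+m},\qquad [K(a,u)]_{n+m}=(m-n)\,[a]_n[u]_m .
\end{equation}

By Koenigs' theorem, and replacing $f$ by $f^{-1}$ if necessary, we assume that $f(z)=\lambda z$ with $0<|\lambda|<1$. Let $Tg=f^{-1}gf$, so that $[Tg]_n=\lambda^n[g]_n$.

The first lemma shows that, up to any given order, a commutator can be rewritten so that $a$ appears only through the rescaled germs $T^Ia$, $I\geq1$.

\begin{lema}\label{law}
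Let $1\leq p<M$. There is a product $R(a,u)$ of factors $K(T^Ia,T^{-J}u)^{\pm1}$, whose exponents do not depend on $\lambda$ and satisfy
\begin{equation}\label{IJ}
I\geq 1,\qquad 0\leq pJ\leq (M-1)I,
\end{equation}
such that $\Lambda(a,u)=R(a,u)^{-1}K(a,u)$ lies in $G_{M+p}$ for all $a\in G_1$, $u\in G_p$. Moreover, if $u$ has order $p$, then $[\Lambda(ha,u)]_{M+p}$, for $h\in G_M$, is a non-constant affine function of $[h]_M$.
\end{lema}

\begin{proof}
For a word $w$ in the letters $T^ia,T^ju$, put
$$
(\partial_{n,m}w)(a,u)=w(T^ma,T^{-n}u)^{-1}\,w(a,u).
$$
Consider the pairs $(n,m)$ with $n\geq1$, $m\geq p$ and $n+m<M+p$. Let $\Lambda$ be obtained from $K$ by applying each of the corresponding operations once, in non-decreasing order of $n+m$. Each $(I,J)=(m,n)$ satisfies (\ref{IJ}), and so do sums of such pairs. Hence $\Lambda=R^{-1}K$ with $R$ of the required form.

Let $w$ be one of the intermediate words. Then $[w(a,u)]_d$ is a polynomial in the $[a]_i$, $i\geq1$, and the $[u]_i$, $i\geq p$. Give weight $i$ to both $[a]_i$ and $[u]_i$. Since $w$ commutes with linear changes of coordinate, this polynomial is homogeneous of weight $d$. It vanishes when $a=\id$ and when $u=\id$. Thus it is a sum of components of weight $n'\geq1$ in $a$ and $m'\geq p$ in $u$, with $n'+m'=d$. If $w$ takes its values in $G_d$, then so does $\partial_{n,m}w$, and the component $(n',m')$ is multiplied by $1-\lambda^{mn'-nm'}$. After all the operations with $n+m=d$, the word therefore takes its values in $G_{d+1}$. As $K$ takes its values in $G_{p+1}$, the first assertion follows by induction.

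For the second one, note that $K(ha,u)=(a^{-1}K(h,u)a)\,K(a,u)$. By (\ref{bracket}), the first factor lies in $G_{M+p}$ and is central in $G_1$ modulo $G_{M+p+1}$. Applying this to every factor of $\Lambda$, we get
$$
[\Lambda(ha,u)]_{M+p}-[\Lambda(a,u)]_{M+p}=(p-M)\,[h]_M[u]_p\prod_{(n,m)}(1-\lambda^{mM-np}).
$$
All the exponents $mM-np$ are positive, so the product is not zero.
\end{proof}

Let now $a_1,a_2\in G_1$. From here on, a {\it word}\, is an element of the free group on the letters $T^ja_1,T^ja_2$, $j\in\Z$, and $j$ is the {\it level}\, of the letter. The same symbol denotes the germ obtained by evaluating the word.

\begin{lema}\label{prep}
Let $\alpha\geq1$. After adding to $a_1,a_2$ arbitrarily small polynomials divisible by $z^{\alpha+1}$, there is $p>\alpha$ with the following property. For every $d\geq p$ there are two words of order $d$ whose leading coefficients are linearly independent over $\R$. These orders and coefficients are the same for all pairs congruent to $(a_1,a_2)$ modulo $G_p$.
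\end{lema}

\begin{proof}
We may assume that $a_2\neq\id$. Let $p_0$ be its order, take $m>\max(\alpha,p_0)$ and put $n=m+p_0$. Let $\Lambda_M$ be the word $\Lambda(a_1,a_2)$ given by Lemma~\ref{law} for the integers $p_0<M$. Adding a multiple of $z^{M+1}$ to $a_1$ moves $[\Lambda_M]_{M+p_0}$ freely and does not change $[\Lambda_{M'}]_{M'+p_0}$ for $M'<M$.

Two such perturbations give $\Lambda_m$ and $\Lambda_{m+1}$ the orders $n$ and $n+1$. Their commutator has order $2n+1$. A third perturbation gives $\Lambda_{2n+1-p_0}$ the same order, with an $\R$-independent leading coefficient. Now take repeated commutators of these last two words with $\Lambda_m$ and $\Lambda_{m+1}$. By (\ref{bracket}) we obtain the required pair of words in every order $2n+1+kn+l(n+1)$ with $k,l\geq0$. This covers all $d\geq p=2n+1+n(n-1)$. Since $p\geq 2n+2$, the leading terms involved depend only on $a_1,a_2$ modulo $G_p$.
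\end{proof}

The next lemma is a variant of the well-known construction of flows in the closure of a non-solvable pseudogroup, cf. \cite{Na}, \cite{LR}. What matters for us is its uniformity.

\begin{lema}\label{approx}
Let $a_1,a_2,p$ be as in Lemma~\ref{prep}. Let $\mathcal A$ be a family of pairs congruent to $(a_1,a_2)$ modulo $G_p$, holomorphic and uniformly bounded on some disc about $0$. Let $n\geq p$ and let $\varphi\in G_n$ be holomorphic on $D_{2r}$, with $\|\varphi-\id\|_{2r}\leq r/10$. For all $\delta>0$ and $l\in\N$ there is a word $w$, with letters of level at least $l$, such that for every pair in $\mathcal A$ the germ $w$ lies in $G_n$, extends holomorphically to $D_r$, and satisfies $\|w-\varphi\|_r<\delta$.
\end{lema}

\begin{proof}
Let $w$ be one of the words of Lemma~\ref{prep}, of order $d\geq n$ and with leading coefficient $b$. It is holomorphic and bounded on a fixed disc, uniformly over $\mathcal A$. Therefore
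$$
T^jw(z)=z+b\lambda^{jd}z^{d+1}+O(\lambda^{j(d+1)})\qquad (j\to\infty),
$$
uniformly over $\mathcal A$ and on compact subsets of $\C$. Let $j\to\infty$ along a sequence for which $\lambda^j/|\lambda|^j\to1$. By Euler's method, for $t\in\R$ the iterate of $T^jw$ of order $\lfloor t|\lambda|^{-jd}\rfloor$ converges to the time-$t$ map of $bz^{d+1}\partial_z$, uniformly on compact subsets of the domain of this map. It suffices then to approximate $\varphi$ by finite compositions of such time-$t$ maps.

For $t\in[0,1]$, the map $\varphi_t=\id+t(\varphi-\id)$ is univalent on $D_{1.8r}$ and its image contains $D_{1.7r}$. It is the flow of the time-dependent field $((\varphi-\id)\circ\varphi_t^{-1})\,\partial_z$, which is $O(z^{n+1})$. Trajectories starting in $D_r$ stay in $D_{1.1r}$. Truncate the Taylor series of this field and make its coefficients piecewise constant in $t$. On each time interval we obtain a real linear combination of the above fields $bz^{d+1}\partial_z$, and the Lie-Trotter formula concludes the proof.
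\end{proof}

\section{Proof of Theorem~A}

We first state the analytic result on which the proof rests. Given $1\leq p<M$, fix a multiple $q\geq M+p$ of $4p$. Fix also $t>0$ so small that
$$
v_0(z)=z-tz^{q+1}\qquad\text{satisfies}\qquad\|v_0-\id\|_{100}\leq10^{-3}.
$$
For a large parameter $H$, let
$$
u_H(z)=z\,(1+z^p/H)^{-1/p}.
$$
Let $\PP$ be the set of holomorphic functions $c$ on $D_{1/10}$ such that $|c(z)-z|\leq H^{-2}|z|^{M+1}$. It is convex, compact for locally uniform convergence, and contained in $G_M$.

\begin{prop}\label{main}
There are $\varepsilon_0>0$ and $H_0$, depending only on $p,M,v_0$, such that the following holds for $H\geq H_0$. Let $u\in G_p$ and $v,e\in G_{M+p}$ be holomorphic on $D_5$ and depend continuously on a parameter $(c,\psi)\in\PP\times\PP$. Assume that, for all values of the parameter,
\begin{equation}\label{hyp}
\|u-u_H\|_5\leq H^{-4},\quad \|v-v_0\|_5\leq H^{-4},\quad \|e-\id\|_5\leq\varepsilon_0H^{-3}.
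\end{equation}
Then for some $(c,\psi)$ we have the equality of germs
\begin{equation}\label{eq}
c^{-1}u\,c=K(\psi,v)\,e\,u .
\end{equation}
\end{prop}

Sections~4 and~5 are devoted to this proposition. We assume it for now.

\begin{proof}[Proof of Theorem~A]
{\bf Step 1. Reduction to germs tangent to the identity.} Put $a_i=g_i(Tg_i)^{-1}=g_if^{-1}g_i^{-1}f\in G_1$, and let $\ell_i$ be the linear part of $g_i$. For $\tilde a_i\in G_1$, set
$$
\tilde g_i=\lim_{n\to\infty}\tilde a_i\,(T\tilde a_i)\cdots(T^n\tilde a_i)\,\ell_i .
$$
Let $\tilde a_i$ range over a bounded family on a given disc. Since $T^n\tilde a_i-\id=O(\lambda^n)$, the limit exists on a fixed smaller disc and depends continuously on $\tilde a_i$. It satisfies $\tilde g_i(T\tilde g_i)^{-1}=\tilde a_i$, its $\alpha$-jet depends only on that of $\tilde a_i$, and it equals $g_i$ when $\tilde a_i=a_i$.

In the abstract free group on $f,g_1,g_2$, the elements $f$, $g_1fg_1^{-1}$, $g_2fg_2^{-1}$ generate a subgroup freely. Hence so do $f,a_1,a_2$, and so do the letters $T^ja_i$. It is therefore enough to find $\tilde a_1,\tilde a_2$, arbitrarily close to $a_1,a_2$ on a fixed disc and with the same $\alpha$-jets, on which a non-trivial word takes the value $\id$.

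After a linear change of coordinate, independent of $\alpha$ and $\varepsilon$, we have $\|a_i-\id\|_{200}<10^{-4}$. Apply Lemma~\ref{prep} while preserving this bound. This gives $p$, and we take $M=p+1$. Put $A=a_1$ and $B=a_2a_1^{-1}$. We look for a solution of the form
\begin{equation}\label{ansatz}
\tilde a_1=cA,\qquad \tilde a_2=B\psi A,\qquad (c,\psi)\in\PP\times\PP .
\end{equation}
These pairs are congruent to $(a_1,a_2)$ modulo $G_M$, and they tend to it uniformly on $D_{1/20}$ as $H\to\infty$. They form a family $\mathcal A$ as in Lemma~\ref{approx}.

\smallskip

{\bf Step 2. The error term of the law.} Let $k$ be an integer with $|\lambda|^k\leq10^{-4}$, to be fixed shortly. Let $R$ be given by Lemma~\ref{law} with $T^k$ in place of $T$. For $c\in\PP$ and $u\in G_p$, put
$$
E(c,u)=A\,R(cA,u)\,u\,A^{-1}u^{-1}.
$$
Modulo $G_{M+p}$ we have $R(cA,u)u\equiv A^{-1}c^{-1}ucA\equiv A^{-1}uA$, by Lemma~\ref{law} and (\ref{bracket}). Thus $E(c,u)\in G_{M+p}$.

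If $g,g',h$ are within $1/10$ of the identity on $D_{100}$, then
\begin{equation}\label{schwarz}
\|K(g,h)^{\pm1}-K(g',h)^{\pm1}\|_{90}\leq C\,\|g-g'\|_{100}\,\|h-\id\|_{100}
\end{equation}
for an absolute constant $C$. Indeed, $K^{\pm1}$ is a bounded holomorphic function of the pair of maps as long as both are within $1$ of the identity. The difference vanishes for $g=g'$ and for $h=\id$, so we may apply the Schwarz lemma twice.

For a factor of $R$, and for $H$ large in terms of $k$, we have
$$
\|T^{kI}(cA)-T^{kI}A\|_{100}\leq C|\lambda|^{kIM}H^{-2},\qquad \|T^{-kJ}u_H-\id\|_{100}\leq C|\lambda|^{-kpJ}H^{-1},
$$
with $C$ depending only on $p,M$. By (\ref{IJ}), $IM-pJ\geq1$. The number of factors does not depend on $k$, and each of them tends to the identity as $H\to\infty$. Hence (\ref{schwarz}) gives
$$
\|E(\id,u_H)^{-1}E(c,u_H)-\id\|_{10}\leq C_1|\lambda|^kH^{-3}
$$
for all $c\in\PP$ and all large $H$, where $C_1$ depends on neither $k$ nor $H$. Fix $k$ so that $C_1|\lambda|^k\leq\varepsilon_0/2$. Then fix $H\geq H_0$, as large as needed. In particular, $E(\id,u_H)$ is close to the identity on $D_{50}$.

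\smallskip

{\bf Step 3. The relation.} Let $J_*$ be the largest $J$ occurring in $R$. By Lemma~\ref{approx} there are words $u,V,S$, with letters of level greater than $kJ_*$, for which the following approximations hold uniformly over the pairs (\ref{ansatz}), with any desired accuracy:
\begin{itemize}
\item $u\in G_p$ approximates $u_H$ on the disc of radius $100\,|\lambda|^{-kJ_*}$;
\item $V\in G_{M+p}$ approximates $Bv_0B^{-1}$ on $D_{20}$;
\item $S\in G_{M+p}$ approximates $A^{-1}v_0^{-1}E(\id,u_H)^{-1}A$ on $D_{20}$.
\end{itemize}
Evaluate these words on $(\tilde a_1,\tilde a_2)$ and put
$$
v=B^{-1}VB,\qquad e=v\,(ASA^{-1})\,E(c,u).
$$
Both germs lie in $G_{M+p}$. On $D_5$, the map $v$ approximates $v_0$ and the map $e$ approximates $E(\id,u_H)^{-1}E(c,u_H)$. By Step~2, we can thus ensure (\ref{hyp}). The maps $u,v,e$ are uniformly bounded on $D_5$ and their Taylor coefficients are continuous in $(c,\psi)$. By Montel's theorem, they depend continuously on $(c,\psi)$.

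Proposition~\ref{main} now yields $(c,\psi)$ satisfying (\ref{eq}), that is,
$$
c^{-1}uc=\psi^{-1}B^{-1}VB\psi\;A\,S\,R(cA,u)\,u\,A^{-1}.
$$
Conjugating by $A$, we obtain
\begin{equation}\label{relation}
\tilde a_1^{-1}\,u\,\tilde a_1=\tilde a_2^{-1}\,V\,\tilde a_2\;S\;R(\tilde a_1,u)\;u .
\end{equation}
The letter $a_2$ of level zero occurs in (\ref{relation}) only in the two places shown. These are separated by $V$, which is a non-trivial word because $v_0\neq\id$. Hence the relation is non-trivial, and (3) follows.

Assertion (1) follows from Step~1. For its last part, note that hyperbolic germs with the same $\alpha$-jet have normalized Koenigs coordinates with the same $\alpha$-jet. Finally, by Lemma~\ref{prep} the group contains elements of $G_1$ of infinitely many orders. By (\ref{bracket}) so does each term of its derived series, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~B]
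Let $\mathcal D$ be the exceptional divisor, $\mathcal I$ its ideal sheaf, and $\mathcal D^*=\mathcal D\setminus\{P_0,\ldots,P_\nu\}$ its regular part. The group $\pi_1(\mathcal D^*)$ is free on loops around $P_1,\ldots,P_\nu$. Let $\rho:\pi_1(\mathcal D^*)\to\diff$ be the holonomy representation. A simple loop which is essential in $\mathcal D^*$ encloses a non-empty proper subset of the $P_i$. Its multiplier is $e^{\pm2\pi i\kappa}$, where $\kappa\notin\R$ is the sum of their indices, so its holonomy is hyperbolic.

Apply Theorem~A, with $\alpha$ large, to the images of three generators, and keep the others. We obtain a representation $\rho'$ with non-trivial kernel and congruent to $\rho$ modulo $G_\alpha$. For $0\leq i\leq\nu$, the old and new holonomies around $P_i$ are conjugate by some $h_i\in G_\alpha$.

We realize $\rho'$ by the gluing construction of Lins Neto \cite{LN}, keeping track of jets. Cover $\mathcal D$ by neighborhoods of small discs about the $P_i$ and by finitely many flow boxes. In the flow boxes we use the projection $\tau$ onto $\mathcal D$ and first integrals transported from a fixed transversal, so that the transition maps have the form $(\tau,z)\mapsto(\tau,\rho(\gamma)(z))$. Replace $\rho$ by $\rho'$ in these maps, and use $h_i$ to attach the unchanged neighborhood of $P_i$. The result is a foliated surface containing $\mathcal D$, with holonomy $\rho'$. It has the same foliated charts as before, and its transition maps are unchanged modulo $\mathcal I^{\alpha+1}$. In particular $\mathcal D$ still has self-intersection $-1$. Contracting it gives a foliation of $(\C^2,0)$, defined by a vector field $X''$ with isolated singularity. The multiplicity of $X''$ is $\nu$, since $\mathcal D$ is invariant and has $\nu+1$ non-degenerate singular points.

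Since $\mathcal I^j/\mathcal I^{j+1}\simeq\mathcal O_{\mathcal D}(j)$, the global sections of $\mathcal O/\mathcal I^{\alpha+1}$ are exactly the $\alpha$-jets of functions at the origin. We may thus choose coordinates on the new $(\C^2,0)$ which agree with the old ones modulo $\mathcal I^{\alpha+1}$ in every chart. Use them to identify the two copies of $(\C^2,0)$. The $1$-form dual to $X$ then annihilates the new foliation modulo $\mathcal I^\alpha$. Therefore $\det(X,X'')\in\mathfrak m^{\alpha-1}$, where $\mathfrak m$ is the maximal ideal. The components of $X$ generate an ideal containing some $\mathfrak m^l$. So $\det(X,X'')=\det(X,Y)$ for a vector field $Y$ with components in $\mathfrak m^{\alpha-1-l}$. As the components of $X$ are coprime, $X''-Y=hX$ for a holomorphic function $h$. If $\alpha-1-l>\max(N,\nu)$, then $h(0)\neq0$ and $X'=X''/h$ satisfies (1).

To prove (2), let $\widehat{\mathcal D}\to\mathcal D^*$ be the regular covering defined by $\ker\rho'$. Maskit's planarity theorem \cite{Mk} states that a planar regular covering of an orientable surface of finite type is defined by the normal closure of finitely many powers of simple loops. Now $\ker\rho'$ is non-trivial and contains no non-zero power of an essential simple loop. Hence $\widehat{\mathcal D}$ has a handle. Its deck group is infinite, so it contains compact subsurfaces of arbitrarily large genus.

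Each of these subsurfaces lifts, inside $\mathcal U$, to the leaf through any sufficiently small point $z$ of the transversal. The lift is an embedding unless $z$ is fixed by one of finitely many non-trivial holonomy germs. It is therefore an embedding for all small $z\neq0$. Finally, the singular points $P_i$ are linearizable with non-real eigenvalue ratio. So a leaf passing close enough to $\mathcal D$, away from the separatrices, meets the transversal at a small point $z\neq0$. Iterating a hyperbolic holonomy map, it meets the transversal at arbitrarily small points. Its genus is then infinite.
\end{proof}

\section{Proof of Proposition~\ref{main}}

The strategy is as follows. We take for $\psi$ a quasiconformal map which is holomorphic except on $2p$ small discs. The right-hand side of (\ref{eq}) is then conjugate to $u$ on each attracting and each repelling petal. These partial conjugacies provide a new $c$, while their mismatch provides a new Beltrami coefficient for $\psi$. A fixed point of this procedure solves (\ref{eq}).

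In this section and the next, $C$ denotes constants depending only on $p,M,v_0$. We assume that $\varepsilon_0\leq1$ and that $H$ is large, and we put $\sigma=\varepsilon_0+H^{-1}$.

Let $\zeta=Hz^{-p}$, so that $u_H$ becomes $\zeta\mapsto\zeta+1$. Let $z_1,\ldots,z_{2p}$ be the solutions of $z^p=\pm i/3$. Since $z_j^q>0$, the map $v_0$ moves each $z_j$ radially towards the origin. More precisely,
$$
\zeta(z_j)=\mp3iH,\qquad \zeta(v_0(z_j))=\mp i(3H+2L),\qquad L=sH,
$$
where $s\in(0,1/10)$ depends only on $p$ and $v_0$. Let $\Delta_j$ be the closed disc of radius $2/H$ about $z_j$, and let $\Delta=\bigcup_j\Delta_j$. Denote by $\mathcal M$ the set of measurable functions $\mu$ supported in $\Delta$ with $|\mu|\leq H^{-4}$. It is closed and convex in $L^1(\Delta)$.

For $\mu\in\mathcal M$, let $F_\mu$ be the quasiconformal homeomorphism of $\C$ which fixes $0$ and $1$ and has Beltrami coefficient $\mu$. We use three standard facts \cite{AB}, \cite{LV}. The map $\mu\mapsto F_\mu$ is continuous from $\mathcal M$ to the topology of locally uniform convergence. Its image is compact. By holomorphic dependence on parameters and the Schwarz lemma, $\|F_\mu-\id\|_{10}\leq CH^{-4}$.

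The map $F_\mu$ is holomorphic on $D_{1/4}$. Let $\pi_\mu$ be its Taylor polynomial of degree $M$, and define $\psi_\mu=\pi_\mu^{-1}F_\mu$ on $D_6$. This map has Beltrami coefficient $\mu$, its germ lies in $G_M$, and $\|\psi_\mu-\id\|_6\leq CH^{-4}$. By the Schwarz lemma, its restriction to $D_{1/10}$ belongs to $\PP$. The set $\mathcal Q=\{\psi_\mu\,;\,\mu\in\mathcal M\}$ is compact for uniform convergence.

Given $(c,\psi)\in\PP\times\mathcal Q$, take the corresponding maps $u,v,e$ and set
$$
U=K(\psi,v)\,e\,u=\psi^{-1}v\,\psi\,Q,\qquad Q=v^{-1}e\,u .
$$
The map $U$ is a quasiconformal embedding of $D_3$. It is conformal outside
$$
\mathcal S=Q^{-1}(\Delta)\cup U^{-1}(\Delta),
$$
a set lying within $C/H$ of the points $v_0(z_j)$ and $z_j$. In particular $U$ is holomorphic on $D_{1/4}$. Moreover $Uu^{-1}\in G_{M+p}$ and $\|U-u\|_3\leq C\sigma H^{-3}$. The Schwarz lemma gives
\begin{equation}\label{flat}
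|U(z)-u(z)|\leq C\sigma H^{-3}|z|^{M+p+1},\qquad z\in D_3 .
\end{equation}

Consider the regions
$$
\Pi^\pm=\{\pm\re\zeta+|\im\zeta|>H\},\qquad\Omega^\pm=\{\pm\re\zeta+|\im\zeta|>2H\}.
$$
Each of them corresponds to $p$ petals in $D_2$, and we use $\zeta$ as a coordinate on every petal. There both $u$ and $U$ have the form $\zeta+1+O(H^{-2})$. Thus $\Pi^+,\Omega^+$ are forward invariant and $\Pi^-,\Omega^-$ are backward invariant. The corresponding half-orbits satisfy
\begin{equation}\label{escape}
|\zeta_n|\geq(|\zeta_0|+|n|)/C .
\end{equation}

\begin{lema}\label{petals}
On each petal $\Pi^\pm$ there is a univalent function $\Phi^\pm$ with $\Phi^\pm u=\Phi^\pm+1$ and $|d\Phi^\pm/d\zeta-1|\leq CH^{-3}$. On each petal $\Omega^\pm$ there is a quasiconformal embedding $c^\pm$ with $c^\pm U=u\,c^\pm$, which is conformal for $\pm\re\zeta>5H$ and satisfies
\begin{equation}\label{cpm}
|c^\pm(z)-z|\leq C\sigma H^{-2}|z|^{M+1}.
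\end{equation}
All these maps depend continuously on $(c,\psi)$.
\end{lema}

\begin{proof}
We treat the sign $+$, the other one being obtained from the inverse maps. By (\ref{hyp}), $\zeta(u(z))-\zeta(z)-1$ is holomorphic in $z\in D_3$ and bounded by $CH^{-3}$. In the coordinate $\zeta$ we thus have $u'=1+O(H^{-3}H^{1/p}|\zeta|^{-1-1/p})$. By (\ref{escape}), the product $\prod_{n\geq0}u'(u^n(\zeta))$ converges and equals $1+O(H^{-3})$. Let $\Phi$ be its primitive vanishing at a fixed base point. Then $\Phi u-\Phi$ is a constant $1+O(H^{-3})$, and dividing $\Phi$ by this constant gives $\Phi^+$. It is univalent because two points of $\Pi^+$ are joined in $\Pi^+$ by a path of length at most twice their distance.

By (\ref{flat}), the function $\beta=\Phi^+U-\Phi^+u$ satisfies $|\beta|\leq C\sigma H^{-2}(H/|\zeta|)^{M/p}$. Since $M>p$, estimate (\ref{escape}) shows that the series
$$
\widehat\Phi^+=\Phi^++\sum_{n\geq0}\beta\circ U^n
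$$
converges uniformly, also with respect to $(c,\psi)$, and that
\begin{equation}\label{close}
|\widehat\Phi^+-\Phi^+|\leq C\sigma H^{-2}|\zeta|\,|z|^M=C\sigma H^{-1}|z|^{M-p}.
\end{equation}
We have $\widehat\Phi^+U=\widehat\Phi^++1$. The function $\widehat\Phi^+$ is holomorphic for $\re\zeta>4H$, and Cauchy's estimates show that it is univalent for $\re\zeta>5H$. Every forward orbit enters this half-plane and visits $\mathcal S$ at most $C$ times. So $\widehat\Phi^+$ is injective and quasiconformal on $\Pi^+$. Put $c^+=(\Phi^+)^{-1}\widehat\Phi^+$ on $\Omega^+$. Since $|dz/d\zeta|=|z|/(p|\zeta|)$, estimate (\ref{close}) gives (\ref{cpm}).
\end{proof}

Define a holomorphic function $c_*$ on $D_{1/10}$ by
\begin{equation}\label{cauchy}
c_*(z)=z+\frac1{2\pi i}\int_{|\xi|=1/5}(c^\pm(\xi)-\xi)\Big(\frac z\xi\Big)^{M+1}\frac{d\xi}{\xi-z},
\end{equation}
where the sign is that of $\re\zeta(\xi)$. By (\ref{cpm}), $|c_*(z)-z|\leq C_2\sigma H^{-2}|z|^{M+1}$ for a constant $C_2\geq1$. We now fix $\varepsilon_0=1/(2C_2)$, so that $c_*\in\PP$ for large $H$. The new Beltrami coefficient is provided by the following lemma, proved in Section~5.

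\begin{lema}\label{horn}
For large $H$ there is a continuous map $(c,\psi)\mapsto\mu_*$ from $\PP\times\mathcal Q$ to $\mathcal M$ with the following property. If $\psi=\psi_\mu$ and $\mu_*=\mu$, then $c^+=c^-$ near each of the $2p$ rays $\{\re\zeta=0,\ |\zeta|\geq4H\}$.
\end{lema}

\begin{proof}[Proof of Proposition~\ref{main}]
The set $\PP\times\mathcal M$ is closed and convex in a Fr\'echet space. The map $(c,\mu)\mapsto(c,\psi_\mu)\mapsto(c_*,\mu_*)$ sends it continuously into itself. The image is compact, because the map factors through $\PP\times\mathcal Q$. By the Schauder-Tychonoff theorem there is a fixed point $(c,\mu)$.

The forward orbit of a point with $|\zeta|\geq5H$ and $\re\zeta\geq0$ avoids $\mathcal S$, so $c^+$ is holomorphic near this point. The same holds for $c^-$ when $\re\zeta\leq0$. By Lemma~\ref{horn}, the maps $c^\pm$ glue into a holomorphic function $\hat c$ on a neighborhood of $\{0<|z|\leq1/5\}$. By (\ref{cpm}), it extends to the origin with $\hat c(z)=z+O(z^{M+1})$. Cauchy's formula and (\ref{cauchy}) give $\hat c=c_*=c$ on $D_{1/10}$. Hence $c\,U=u\,c$ near the origin, which is (\ref{eq}).
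\end{proof}

\section{Constructing the Beltrami coefficient: proof of Lemma~\ref{horn}}

The construction is carried out separately on each $\Delta_j$, so let $j$ be fixed. The map $\psi$ occurs twice in $U$, and the role of $v$ is to place the two corresponding parts of $\mathcal S$ far apart in the coordinate $\zeta$. We shall only need to control the part which is closer to the origin. Koebe's theorem will show that the influence of everything else is exponentially small.

Choose $\chi=\pm1$ with $\chi\zeta(z_j)=3iH$. On the sector $\{\im(\chi\zeta)>0\}$ containing $z_j$, we use the coordinate
$$
Z=\chi\zeta-i(3H+2L).
$$
The points $v_0(z_j)$ and $z_j$ become $0$ and $-2iL$, and $U(Z)=Z+\chi+O(H^{-2})$. The wedge
$$
\mathcal W=\{\im Z>|\re Z|-3L/2\}
$$
is contained in $\Omega^+\cap\Omega^-$. Put $Y=Q^{-1}(\Delta_j)$. Since $|d\zeta/dz|\geq3H$ at $z_j$ and $v_0'$ is close to $1$, we have
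$$
\{|Z|\leq3\}\subset Y\subset\{|Z|\leq C\},\qquad U^{-1}(\Delta_j)\subset\{|Z+2iL|\leq C\}.
$$
Consequently the full orbit of a point of $\mathcal W$ meets $\mathcal S$ only in $Y$, and at most $C$ times. On $Y$, the Beltrami coefficient of $U$ is the pull-back by $Q$ of that of $\psi$.

\smallskip

{\bf Step 1. The mismatch.} On $\mathcal W$ define
$$
\Psi^\pm=\chi\cdot\big(\Phi^+c^\pm-\Phi^+(v_0(z_j))\big).
$$
Both maps are injective and satisfy $\Psi^\pm U=\Psi^\pm+\chi$. By Lemma~\ref{petals},
\begin{equation}\label{Psi}
|\Psi^\pm(Z)-Z|\leq CH^{-1}+CH^{-3}|Z|,\qquad|\Psi^+-\Psi^-|\leq CH^{-1}|z|^{M-p}.
\end{equation}
The first estimate and Brouwer's theorem show that $\Psi^-(\mathcal W)$ contains the half-strip $\Sigma=\{|\re Z|<L/4,\ \im Z>-L\}$. Also $\Psi^-(Y)\subset\Sigma$. The map $\Theta=\Psi^+(\Psi^-)^{-1}$ is injective on $\Sigma$, lies within $C/H$ of the identity, and commutes with $Z\mapsto Z+1$. It thus extends to a quasiconformal embedding of $\{\im Z>-L\}$ commuting with this translation. By (\ref{Psi}), $\Theta(Z)-Z\to0$ as $\im Z\to+\infty$.

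The functional equations show that $\Psi^+$ and $\Psi^-$ are conformal near every point whose orbit avoids $Y$. Looking at $|\re Z|\leq1$ and using periodicity, we see that the Beltrami coefficient $\mu_\Theta$ is supported in a band $|\im Z|\leq C$. As each orbit visits $Y$ at most $C$ times, $|\mu_\Theta|\leq CH^{-4}\leq1/2$. Extend $\mu_\Theta$ by zero to $\C$.

\smallskip

{\bf Step 2. Factorization.} Call a quasiconformal homeomorphism $\omega$ of $\C$ {\it normalized}\, if it commutes with $Z\mapsto Z+1$ and $\omega(Z)-Z\to0$ as $\im Z\to+\infty$. There is a unique normalized $\omega$ with Beltrami coefficient $\mu_\Theta$. To see this, solve the Beltrami equation in the variable $x=e^{2\pi iZ}$, fixing $0$ and $\infty$ and requiring derivative $1$ at $0$. The maps so obtained lie in a compact family independent of $H$, so $|\omega-\id|\leq C$. We can then write
$$
\Theta=\gamma\,\omega,
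$$
where $\gamma$ is conformal on $\{\im Z>-L/2\}$.

In the variable $x$, the map $\gamma$ is univalent on $\{|x|<e^{\pi L}\}$, fixes $0$, and has derivative $1$ there. By Koebe's one-quarter and distortion theorems, its inverse is defined on $\{|x|<e^{\pi L}/4\}$ and equals $x(1+O(e^{-\pi L}))$ for bounded $x$. Hence $\gamma^{-1}(Z)-Z$ and its derivative are $O(e^{-\pi L})$ on $\{\im Z\geq-1\}$.

Fix a smooth function $\eta:\R\to[0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Set
$$
\omega_*(Z)=Z+\eta(\im Z)\,(\gamma^{-1}(Z)-Z).
$$
This is a normalized diffeomorphism of $\C$, equal to $\gamma^{-1}$ on $\{\im Z\geq1\}$. Its Beltrami coefficient is supported in $\{0\leq\im Z\leq1\}$ and is bounded by $Ce^{-\pi sH}$, which is less than $H^{-4}$ for large $H$.

\smallskip

{\bf Step 3. Definition and continuity of $\mu_*$.} Let $Y_0$ be the set of first visits to $Y$, that is, of points $y\in Y$ such that $U^{-n}(y)\notin Y$ for all $n\geq1$. Every orbit meeting $Y$ has exactly one point in $Y_0$, and $\Psi^-$ is conformal near that point. On $Q(Y_0)$, we define $\mu_*$ to be the Beltrami coefficient of $\omega_*\Psi^-Q^{-1}$. On the rest of $\Delta_j$ we set $\mu_*=0$. Doing this for every $j$ gives $\mu_*\in\mathcal M$.

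Consider a convergent sequence in $\PP\times\mathcal Q$, and index the corresponding objects by $n$. By Lemma~\ref{petals}, $\Theta_n\to\Theta$ locally uniformly. Any limit $\omega_\infty$ of a subsequence of $\omega_n$ is normalized and conformal outside the band $|\im Z|\leq C$. Moreover $\Theta\omega_\infty^{-1}$ is conformal, being a limit of conformal maps. Hence $\omega_\infty=\omega$. It follows that $\gamma_n\to\gamma$, and that $\omega_{*,n}\to\omega_*$ together with first derivatives.

In the definition of $Y_0$ only a bounded number of iterates matter. The images of $\partial Y$ under these iterates have measure zero, since $U$ is quasiconformal. Away from them and from $\partial Y$, membership in $Y_0$ is unchanged by small variations of the point and of $(c,\psi)$. Near such a point of $Y_0$, the maps $\Psi^-_n$ are holomorphic on a fixed neighborhood for large $n$, so their derivatives converge. Therefore $\mu_{*,n}\to\mu_*$ almost everywhere, and in $L^1$ by dominated convergence.

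\begin{proof}[Proof of Lemma~\ref{horn}]
It remains to consider the case $\psi=\psi_\mu$ with $\mu_*=\mu$. The Beltrami coefficient of $U$ then vanishes almost everywhere on $Y\setminus Y_0$, and on $Y_0$ it coincides with that of $\omega_*\Psi^-$. An orbit never returns to $Y_0$. From $\Psi^+U=\Psi^++\chi$ and the chain rule, we conclude that $\Psi^+$ and $U$ have the same Beltrami coefficient almost everywhere on $Y_0$. Since $\Psi^+=\Theta\Psi^-$, the maps $\Theta$ and $\omega_*$ have the same coefficient almost everywhere on $\Psi^-(Y_0)+\Z$.

At the remaining points of $\{\im Z>-L\}$, the corresponding orbit avoids $Y$, so $\Theta$ is conformal there. These points lie outside the band $0\leq\im Z\leq1$, by (\ref{Psi}) and the inclusion $\{|Z|\leq3\}\subset Y$. So $\omega_*$ is conformal there as well.

Thus $\omega_*$ is normalized and has Beltrami coefficient $\mu_\Theta$. By uniqueness, $\omega=\omega_*$. It follows that $\Theta=\gamma\omega_*=\id$ on $\{\im Z>1\}$.

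On a wedge $\{\im Z>|\re Z|+C\}$, all orbits avoid $Y$, so $\Psi^+$ and $\Psi^-$ are holomorphic there. We have just seen that they agree on a non-empty open subset of this wedge, and therefore they agree on all of it. Hence $c^+=c^-$ on this wedge, which is a neighborhood of the ray $\{\re\zeta=0,\ |\zeta|\geq4H\}$ in our sector. This proves the lemma.
\end{proof}

\end{document}
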